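\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sD}{{\sf D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Relaxation time of a fluid-filled rigid body]{The relaxation time of a rigid body with an arbitrary fluid-filled cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

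\begin{abstract}
We study the inertial motion of a rigid body whose cavity, an arbitrary bounded open set, is filled with a viscous incompressible fluid. Every Leray--Hopf solution is shown to converge to a permanent rotation at an exponential rate of at least $c\min\{M^2/\nu,\,\nu^{3/4}M^{1/4}\}$. Here $\nu$ is the viscosity and $M$ is the modulus of the angular momentum.

This follows from a bound for the half-life of the excess energy which is optimal in both regimes. For large viscosity it is attained by every cavity, unless all moments of inertia coincide. For small viscosity it is attained by corrugated cylinders, which relax much more slowly than the Ekman spin-up time suggests.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

Let $\mathcal S$ be the system formed by a rigid body and a fluid of kinematic viscosity $\nu$ which fills a cavity $\Omega$ inside the body. If no external forces act, the modulus $M$ of the total angular momentum stays constant, while the fluid dissipates energy. Zhukovskii \cite{Zh} predicted that $\mathcal S$ ends up in a \emph{permanent rotation}, that is, a uniform rigid rotation about a principal axis, whatever the shape of the cavity. We prove this for every bounded open cavity and determine how long the relaxation can take.

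Weak solutions were constructed in \cite{Ma12,SiTa}. Disser, Galdi, Mazzone and Zunino \cite{DGMZ} proved their convergence to a permanent rotation for smooth cavities, leaving open one case of the moments of inertia. Galdi \cite{Ga} covered all cases and obtained exponential convergence for cavities of class $C^2$. The starting point of the present paper is the theorem of Mazzone, Pr\"uss and Simonett \cite[Theorem 6.3]{MPS}: if $\partial\Omega$ is of class $C^3$, every Leray--Hopf solution converges exponentially in $H^{2\alpha}_q$ for $\alpha<1$ and $1<q<3$. Navier boundary conditions are treated in \cite{MPS2}.

These proofs use the eventual regularity of weak solutions and the spectrum of the linearization, and they do not estimate the rate. Asymptotic expansions suggest a relaxation time of order $\nu/M^2$ for large viscosity \cite{Ch}. For small viscosity, boundary layer theory suggests the Ekman time $(\nu M)^{-1/2}$; see \cite{Gr}, \cite{KB} for the cylinder, and \cite{CDGG} for rigorous results in flat geometries. The dependence of the relaxation time on $\nu$ was explored numerically in \cite{GMZ}.

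The main result, Theorem~\ref{th:main}, states that for \emph{any} bounded open set $\Omega$, every Leray--Hopf solution with $M>0$ converges to a permanent rotation at the exponential rate $c\,\Gamma(\nu,M)$, where
\begin{equation}\label{Gamma}
\Gamma(\nu,M):=\min\{M^2/\nu,\ \nu^{3/4}M^{1/4}\}.
\end{equation}
The constant $c$ depends only on the inertia tensor and on three crude parameters of the cavity. If $\partial\Omega$ is of class $C^3$, the convergence takes place in $H^2_q$ for all $q<\infty$, at the same rate.

Behind this is the bound $T\le C/\Gamma$ for the half-life $T$ of the excess energy (Definition~\ref{def:T} and Theorem~\ref{th:T}). This bound cannot be improved. Unless all moments of inertia coincide, $T\ge c\nu/M^2$ for every cavity. There are smooth corrugated cylinders, depending on $\nu/M$ but uniform in the three parameters, with $T\ge c\nu^{-3/4}M^{-1/4}$. Even for a fixed cavity, $\nu^{-3/4}$ cannot in general be replaced by any prescribed function of smaller order. Thus the Ekman time, which we show to be a lower bound for every cavity, is not an upper bound. For small viscosity, optimality is proved for the half-life, not for the asymptotic rate of an individual solution; see Remarks~\ref{rem:final}.

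Several tools are borrowed. The correction of the energy in Section~\ref{se:energy} is of the kind used for damped gradient systems \cite{HJ}. The passage from frequency to time estimates follows \cite{Pr,BZ}, the multipliers in Section~\ref{se:lin} are of Rellich--Pohozaev type, and the cut-off in Section~\ref{se:opt} is Kato's \cite{Ka}. The monotonicity formula of \cite{ACF} is used to bound a gradient on a nodal set, as in \cite{BHP}. To our knowledge, the solenoidal fields of Lemma~\ref{le:field}, the estimate in Theorem~\ref{th:freq} and the examples in Theorem~\ref{th:cyl} are new.

The paper is organized as follows. Section~\ref{se:energy} gives a first bound for the half-life. In Section~\ref{se:fields} we construct the test fields that take the place of boundary regularity, and in Section~\ref{se:lin} we apply them to the linearized problem. The main result is proved in Section~\ref{se:long}, and Section~\ref{se:opt} is devoted to lower bounds.

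\medskip
In a frame attached to the body, with origin at the center of mass of $\mathcal S$, the equations of motion are (see \cite{DGMZ,MPS})
\begin{equation}\label{problem}
\begin{aligned}
\partial_tv+v\cdot\nabla v+\dot b\times x+2b\times v-\nu\Delta v+\nabla p&=0&&\text{in }\Omega\times\R_+,\\
\dv v&=0&&\text{in }\Omega\times\R_+,\\
v&=0&&\text{on }\partial\Omega\times\R_+,\\
\II\dot\sa&=\II\sa\times b&&\text{in }\R_+,
\end{aligned}
\end{equation}
with $(v,\sa)(0)=(v_0,\sa_0)$ and
\[
b:=\sa-\omega,\qquad \omega:=\II^{-1}\ell(v),\qquad \ell(v):=\int_\Omega x\times v\,dx.
\]
Here $v$ is the relative velocity of the fluid, whose density is $1$, and $b$ is the angular velocity of the body. The inertia tensor $\II$ of $\mathcal S$ has eigenvalues $0<\lambda_1\le\lambda_2\le\lambda_3$. The number $M=|\II\sa|$ is conserved, and we assume $M>0$.

The cavity is a nonempty bounded open set. We fix $r_0,r_1>0$ and $\kappa<1$ such that
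\begin{equation}\label{structure}
B(x_0,r_0)\subset\Omega\subset B(0,r_1),\qquad \int_\Omega|\xi\times x|^2dx\le\kappa\,(\II\xi|\xi)\quad(\xi\in\R^3),
\end{equation}
for some $x_0$. Such a $\kappa$ exists because the solid part of $\mathcal S$ has a positive definite inertia tensor. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\II,r_0,r_1,\kappa$.

We write $(\cdot|\cdot)$ for the inner products of $\C^3$ and $L_2$, linear in the first entry, $\|\cdot\|$ for the norm of $L_2$, and $\|\cdot\|_U$ for that of $L_2(U)$. Functions on $\Omega$ are extended by zero. The spaces $H$ and $V$ are the closures in $L_2$ and $H^1$ of the space $C^\infty_{c,\sigma}(\Omega)$ of solenoidal test fields. The embedding $V\subset H$ is compact, $\|v\|\le C\|\nabla v\|$ on $V$, and
\begin{equation}\label{moments}
\int v\,dx=0,\qquad \int x_iv_j\,dx=-\int x_jv_i\,dx\qquad(v\in H).
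\end{equation}

\section{Energy and equilibria}\label{se:energy}

In this section we identify the limit of the energy and introduce its half-life.

\subsection{Weak solutions}
Let $[v|w]:=(v|w)-(\II^{-1}\ell(v)|\ell(w))$. By \eqref{structure},
\[
(\II\omega|\omega)=(\omega\times x|v)\le\kappa^{1/2}(\II\omega|\omega)^{1/2}\|v\|.
\]
Hence, as in \cite[Lemma 2.1]{MPS},
\begin{equation}\label{coercive}
(1-\kappa)\|v\|^2\le[v|v]\le\|v\|^2.
\end{equation}
The energy is $\sE:=\frac12[v|v]+\frac12(\II\sa|\sa)$.

\begin{defi}
A \emph{weak solution} in the sense of Leray--Hopf is a pair
\[
v\in C_w([0,\infty);H)\cap L_2(\R_+;V),\qquad \sa\in C^1([0,\infty);\R^3),
\]
such that $\II\dot\sa=\II\sa\times b$,
\begin{equation}\label{weak}
\frac d{dt}[v|\phi]+(\dot\sa\times x+2b\times v|\phi)+\nu(\nabla v|\nabla\phi)=(v\otimes v|\nabla\phi)
\end{equation}
in the sense of distributions for all $\phi\in C^\infty_{c,\sigma}(\Omega)$, and
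\begin{equation}\label{energy}
\sE(t)+\nu\int_s^t\|\nabla v\|^2\le\sE(s)\qquad\text{for all }t\ge s,
\end{equation}
for $s=0$ and almost all $s>0$. Such times $s$ are called \emph{admissible}.
\end{defi}

Weak solutions exist for all data in $H\times\R^3$. Indeed, the usual Galerkin construction \cite{Ma12}, with a basis taken from $C^\infty_{c,\sigma}(\Omega)$, needs only \eqref{coercive} and the compactness of $V\subset H$. A weak solution restarted at an admissible time is again a weak solution. For $\sigma>0$, the scaling
\begin{equation}\label{scaling}
(v,\sa)(t)\mapsto\sigma\,(v,\sa)(\sigma t)
\end{equation}
replaces $(\nu,M)$ by $(\sigma\nu,\sigma M)$. So we may assume $M\in[\lambda_1,\lambda_3]$, and we do so in the next subsection.

\subsection{Approach to the equilibria}
The equilibria are the pairs $(0,\sa)$ for which $g(\sa):=\II^{-1}(\II\sa\times\sa)$ vanishes. Along a weak solution we have $\dot\sa=g-\II^{-1}(\II\sa\times\omega)$, so that
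\begin{equation}\label{gdot}
|\dot\sa-g|\le C\|v\|,\qquad |\dot g|\le C(|g|+\|v\|).
\end{equation}
For an eigenvalue $\lambda$ of $\II$, put $y:=(\II-\lambda)\sa$ and $\sD:=\sE-M^2/(2\lambda)$. Then
\begin{equation}\label{D}
\sD=\tfrac12[v|v]+P,\qquad P:=\frac1{2\lambda}\sum_i\lambda_i(\lambda-\lambda_i)\sa_i^2,
\end{equation}
where $\sa_i$ are the components along the principal axes. Moreover, $|P|\le C|y|^2$, and $|g|\le C|y|$ since $\II\sa\times\sa=y\times\sa$.

Conversely, let $\mu=(\II\sa|\sa)/|\sa|^2$, so that $|\II\sa\times\sa|=|\sa|\,|(\II-\mu)\sa|$. For the eigenvalue $\lambda$ nearest to $\mu$ we get
\begin{equation}\label{yg}
|y|\le2|(\II-\mu)\sa|\le C|g|.
\end{equation}
If $|g|\le c_0$, with $c_0$ small, only one eigenvalue satisfies $|y|\le C|g|$. By continuity, it does not change on a time interval where $|g|\le c_0$.

\begin{proposition}\label{pr:first}
Let $(v,\sa)$ be a weak solution and $T_0:=\nu+1/\nu$.
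\begin{enumerate}
\item[{\bf(a)}] There is an eigenvalue $\lambda$ of $\II$, the \emph{terminal moment}, for which $\|v(t)\|$, $y(t)$ and $\sD(t)$ tend to $0$ as $t\to\infty$. In particular,
\begin{equation}\label{diss}
\nu\int_s^\infty\|\nabla v\|^2\le\sD(s)\qquad\text{for admissible }s.
\end{equation}
\item[{\bf(b)}] For this $\lambda$, if $\sD(0)\le c/T_0$, then
\[
\sup_{t\ge0}\big(\|v\|^2+|y|^2\big)+\int_0^\infty\big(\|v\|^2+|y|^2\big)\,dt\le CT_0\,\sD(0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf(a)} Take $\eta\in C_c^\infty(B(x_0,r_0))$ with $\int\eta=1/2$. The fields
\begin{equation}\label{phii}
\phi_i:=\curl(\eta e_i)\quad\text{satisfy}\quad\ell(\phi_i)=e_i,\qquad i=1,2,3.
\end{equation}
Let $u:=\omega-\sum_i(v|\phi_i)e_i$ and $\Lambda:=1+\nu+\sup_t\|v\|<\infty$. Then $|u|\le C\|v\|$. Equation \eqref{weak} with $\phi=\phi_i$ shows that $u$ is Lipschitz continuous and $|\dot u-\dot\sa|\le C\Lambda\|v\|$. By \eqref{gdot},
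\begin{equation}\label{cross}
\frac d{dt}(u|g)\ge\frac12|g|^2-C\Lambda^2\|v\|^2.
\end{equation}
Thus $g\in L_2(\R_+)$. Being Lipschitz continuous, $g$ tends to $0$, and \eqref{yg} gives $y\to0$ for one eigenvalue $\lambda$.

There are admissible times $s_n\to\infty$ with $\|v(s_n)\|\to0$. Hence $\sD(s_n)\to0$, and $\limsup\sD\le0$ by \eqref{energy}. Now \eqref{D} yields $\|v\|\to0$ and $\sD\to0$.

\smallskip\noindent
{\bf(b)} Write $d=\sD(0)$. We have $\Lambda\le C(1+\nu)$ and $\int_0^\infty\|v\|^2\le Cd/\nu$. Choose $s\in[0,1]$ with $\|v(s)\|^2\le Cd/\nu$, and let $G=\int_s^\infty|g|^2$. Since $g\to0$, \eqref{gdot} gives $|g(t)|^2\le C(G+d/\nu)$ for $t\ge s$. Integrating \eqref{cross} over $(s,\infty)$ we find
\[
G\le C(d/\nu)^{1/2}(G+d/\nu)^{1/2}+CT_0d,
\]
so $G\le CT_0d$. Gronwall's lemma on $[0,s]$ then gives
\[
\sup_{t\ge0}|g|^2+\int_0^\infty|g|^2\le CT_0d.
\]
If $T_0d$ is small, it follows that \eqref{yg} holds at all times with the terminal moment. Finally, $[v|v]\le2d+C|y|^2$ by \eqref{energy} and \eqref{D}.
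\end{proof}

\subsection{The half-life}
From now on $\lambda$ is the terminal moment, so that $\sD(t)=\sE(t)-\sE(\infty)$ is the \emph{excess energy}.

\begin{defi}\label{def:T}
The \emph{half-life} $T(\nu,M)$ is the infimum of all $t_*>0$ with the following property. There is $\rho>0$ such that every weak solution with $|\II\sa_0|=M$ and $\sD(0)\le\rho$ satisfies $\sD(t)\le\sD(0)/2$ for all $t\ge t_*$.
\end{defi}

The threshold $\rho$ may depend on $\Omega,\II,\nu,M$, but not on the solution. Some threshold is needed in general, because a solution may linger near an unstable equilibrium that is not its limit. By \eqref{scaling}, $T(\sigma\nu,\sigma M)=T(\nu,M)/\sigma$.

Under the hypothesis of Proposition~\ref{pr:first}(b), relations \eqref{energy} and \eqref{D} give $t\,\sD(t)\le\int_0^t\sD\le CT_0\sD(0)$. Hence
\begin{equation}\label{T0}
T(\nu,M)\le C(\nu+1/\nu)\qquad\text{for }M\in[\lambda_1,\lambda_3].
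\end{equation}
The next two sections serve to replace $1/\nu$ by $\nu^{-3/4}$.

\section{Solenoidal fields in an arbitrary cavity}\label{se:fields}

In this section we show that the viscous term in the vorticity equation is small in $H^{-1}(\Omega)$. Near a smooth wall, a cut-off at distance $\sqrt\nu$ would suffice. In general, the complement of $\Omega$ may contain parts of small capacity, and solenoidal test fields must avoid them at small cost.

We use the Alt--Caffarelli--Friedman formula in the following form; see \cite{ACF} and \cite[Section 2.2]{PSU}. Let $U_\pm\ge0$ be continuous subharmonic functions on $B(0,2\rho)\subset\R^n$ with $U_+U_-=0$ and $U_\pm(0)=0$. Then
\[
\Theta(r):=r^{-4}\int_{B(0,r)}\frac{|\nabla U_+|^2}{|x|^{n-2}}\,dx\int_{B(0,r)}\frac{|\nabla U_-|^2}{|x|^{n-2}}\,dx
\]
is nondecreasing on $(0,\rho]$, and $\Theta(\rho)\le C(n,\rho)\|U_+\|^2\|U_-\|^2$.

\begin{lemma}\label{le:nodal}
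Let $u$ be a real Lipschitz function on $B(x_*,2\rho)\subset\R^3$ which is smooth near $x_*$. Suppose $u(x_*)=0$ and $-\Delta u=\mu u$ in $\{u\ne0\}$, where $0\le\mu\le\mu_*$. Then $|\nabla u(x_*)|\le C(\rho,\mu_*)\|u\|$.
\end{lemma}

\begin{proof}
The function $U(x,t)=u(x_*+x)\cosh(\sqrt\mu\,t)$ on a ball in $\R^4$ is harmonic where it does not vanish. So its positive and negative parts are subharmonic. For these, $\Theta(0+)$ is a fixed positive multiple of $|\nabla u(x_*)|^4$.
\end{proof}

Let $B$ be the unit ball. We denote cylindrical coordinates by $(r,\varphi,z)$.

\begin{lemma}\label{le:field}
There are a function $\varrho\in C^{1,1}_c(B)$ with $\int\varrho=1$ and an absolute constant $C$ with the following property. For every open set $\Omega\subset\R^3$ and every real $\chi\in C_c^\infty(\Omega)$, there is a solenoidal field $\phi\in H^1(\R^3)$ with compact support in $\Omega\cap B$ such that
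\[
\|\nabla(\phi-\curl(\varrho e_3))\|\le C\|\chi-1\|_{H^1(B)}.
\]
\end{lemma}

\begin{proof}
The field will be the current of an eigenfunction with Aharonov--Bohm flux. Fix a smooth solid torus of revolution $\cT$ whose closure lies in $B$ and does not meet the axis. Put $\nabla_A=\nabla+\frac i4\nabla\varphi$, and consider the form $\|\nabla_Ah\|^2$ on $H^1_0(\cT;\C)$.

On the Fourier mode $e^{im\varphi}$, the angular part of this form is the potential $(m+\frac14)^2/r^2$. So the lowest eigenvalue $\mu_0$ is simple, with a positive axisymmetric eigenfunction $h_0\in C^\infty(\overline\cT)$, $\|h_0\|=1$. Its current is
\[
j_0:=\im(\bar h_0\nabla_Ah_0)=\frac{h_0^2}{4r}\,e_\varphi=\frac18\curl(\varrho e_3),\qquad
\varrho(r,z):=2\int_r^\infty h_0(r',z)^2\,\frac{dr'}{r'}.
\]
Here $\varrho\in C_c^{1,1}(B)$, and $\int\varrho=\|h_0\|^2=1$.

Let $\eps=\|\chi-1\|_{H^1(B)}$. If $\eps=0$, take $\phi=8j_0$. If $\eps$ exceeds a small absolute constant, take $\phi=0$. Otherwise, approximate $h_0$ by $h_1\in C_c^\infty(\cT)$ so closely that $\|\chi h_1-h_0\|_{H^1}\le C\eps$. Choose a smooth open set $U$ with $\operatorname{supp}(\chi h_1)\subset U\Subset\cT\cap\Omega$.

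Let $\mu$ be the lowest eigenvalue of the form on $H^1_0(U;\C)$, and $h\in C^\infty(\overline U)$ a normalized eigenfunction. The form $\|\nabla_A\cdot\|^2-\mu_0\|\cdot\|^2$ is nonnegative on $H^1_0(\cT;\C)$, with kernel $\C h_0$. Testing with $\chi h_1$ therefore gives $\mu\le\mu_0+C\eps^2$. As $\mu_0$ is simple and isolated, we obtain, after adjusting the phase of $h$,
\begin{equation}\label{hh0}
\|h-h_0\|_{H^1}\le C\eps.
\end{equation}

Let $j=\im(\bar h\nabla_Ah)$. This field vanishes on $\partial U$, so its extension by zero is Lipschitz continuous. Fix $x_*\in U$. On a ball of fixed radius about $x_*$, choose a branch of $\varphi$ and a real constant $\alpha$ such that $u_1+iu_2:=e^{i\alpha+i\varphi/4}h$ is real at $x_*$. In the part of $U$ inside this ball we have $-\Delta u_i=\mu u_i$ and $j=u_1\nabla u_2-u_2\nabla u_1$. Hence
\[
\dv j=0,\qquad \curl j=2\nabla u_1\times\nabla u_2=\im\big(\overline{\nabla_Ah}\times\nabla_Ah\big).
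\]
Lemma~\ref{le:nodal} gives $|\nabla u_2(x_*)|\le C$. Thus $|\curl j|\le C|\nabla_Ah|$, with a constant independent of $U$. It follows that
\[
|\curl(j-j_0)|\le C|\nabla_A(h-h_0)|\qquad\text{almost everywhere}.
\]
Indeed, $\nabla_Ah_0$ is bounded. Where $|\nabla_A(h-h_0)|\le1$, we use the quadratic formula for the curl, and elsewhere the linear bound just proved.

Since $j-j_0$ is solenoidal, $\|\nabla(j-j_0)\|=\|\curl(j-j_0)\|\le C\eps$ by \eqref{hh0}. Take $\phi=8j$.
\end{proof}

By mollification, the field $\phi$ belongs to $V$. We write $B'=B(0,r_1+2)$.

\begin{proposition}\label{pr:curl}
Let $0<\nu\le1$, $F\in H^1(B')$, $f\in L_2(\Omega)$ and $v\in V$. Suppose that
\[
\sigma(\phi):=(F-f|\phi)+\nu(\nabla v|\nabla\phi)
\]
vanishes for all $\phi\in V$. Then, for all $w\in H^1_0(\Omega;\C^3)$,
\[
|(\curl F|w)|\le CQ\|\nabla w\|,\qquad Q:=\sqrt\nu\,\big(\|\nabla F\|_{B'}+\|\nabla v\|\big)+\|f\|.
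\]
\end{proposition}

\begin{proof}
No direction is distinguished, so it suffices to take $w=\chi e_3$ with a real $\chi\in C_c^\infty(\Omega)$. Let $\delta=\sqrt\nu$ and $B_y=B(y,\delta)$, and let $\chi_y$ be the mean of $\chi$ over $B_y$. Define
\[
\varrho_y(x)=\delta^{-3}\varrho\big((x-y)/\delta\big),\qquad \mathcal A=\int\chi_y\,\varrho_ye_3\,dy.
\]
The field $\mathcal A$ is a mollification of $w$ supported in $B'$, so
\[
\delta^{-1}\|\mathcal A-w\|+\|\nabla\mathcal A\|+\delta\|\nabla^2\mathcal A\|\le C\|\nabla w\|.
\]
Consequently,
\begin{equation}\label{moll}
|(\curl F|w)-\sigma(\curl\mathcal A)|\le CQ\|\nabla w\|.
\end{equation}

Let $\chi_y\neq0$. A solenoidal field $\phi\in H^1_0(B_y)$ has mean zero. Subtracting the mean of $F$ and using Poincar\'e's inequality, we get $|\sigma(\phi)|\le Cm(y)\|\nabla\phi\|$, where
\[
m(y):=\delta^2\big(\|\nabla F\|_{B_y}+\|\nabla v\|_{B_y}\big)+\delta\|f\|_{B_y}.
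\]
Apply Lemma~\ref{le:field}, rescaled to $B_y$, to the function $\chi/\chi_y$. By Poincar\'e's inequality, it yields $\phi_y\in V$, supported in $B_y$, with
\[
\|\nabla(\phi_y-\curl(\varrho_ye_3))\|\le C\delta^{-7/2}\,\delta^{-1/2}\|\nabla\chi\|_{B_y}/|\chi_y|.
\]
As $\sigma(\phi_y)=0$, this gives $|\chi_y\,\sigma(\curl(\varrho_ye_3))|\le C\delta^{-4}m(y)\|\nabla\chi\|_{B_y}$. Integration in $y$ and the Cauchy--Schwarz inequality lead to
\[
|\sigma(\curl\mathcal A)|\le C\delta^{-4}\cdot\delta^{5/2}Q\cdot\delta^{3/2}\|\nabla\chi\|=CQ\|\nabla w\|.
\]
Together with \eqref{moll}, this is the assertion.
\end{proof}

\section{The linearization at an equilibrium}\label{se:lin}

In this section $0<\nu\le1$, and $e$ is a unit vector with $\II e=\lambda e$. The equilibrium $(0,e)$ need not be stable. We choose coordinates with $e_3=e$ and write $\xi_h=\xi-\xi_3e$ for the horizontal part of a vector.

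\begin{theorem}\label{th:freq}
Let $\tau\in[-\tau_0,\tau_0]$, $v\in V$, $\beta\in\C^3$ and $f\in L_2(\Omega)$ satisfy
\begin{equation}\label{freq}
(i\tau v+2e\times v+\beta\times x|\phi)+\nu(\nabla v|\nabla\phi)=(f|\phi)\qquad(\phi\in V)
\end{equation}
and $\beta_3=-i\tau\ell_3(v)/\lambda$. Then, with $C$ depending also on $\tau_0$,
\[
\|v\|+|\beta|\le C\big(\nu^{1/8}\|\nabla v\|+\nu^{-3/8}\|f\|\big).
\]
\end{theorem}

\begin{proof}
The test fields \eqref{phii} give $|\beta|\le C(\|v\|+\|f\|)$, so it remains to estimate $\|v\|$. Suppose the estimate fails. Then there is a sequence of data, in which $\Omega$ may vary subject to \eqref{structure}, with
\[
\|v\|=1,\qquad \nu^{1/8}k+\nu^{-3/8}\|f\|\to0,\qquad k:=\|\nabla v\|\ge c.
\]
We omit the index. The vectors $\beta$ are bounded, and
\begin{equation}\label{eps}
\eps:=\sqrt\nu\,k^2+\|f\|k\qquad\text{satisfies}\qquad\eps k^2\to0.
\end{equation}
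Let $\zeta=\curl v$. Proposition~\ref{pr:curl}, with $F=i\tau v+2e\times v+\beta\times x$, shows that
\begin{equation}\label{vort}
(i\tau\zeta-2\partial_3v+2\beta\,|\,w)=O(\eps)
\end{equation}
for each of the fields $w=x_h\times v$, $x_3e\times v$, $x_3v_3e$ and $x_3v$. We use the notation
\[
\ell=\ell(v),\qquad v_\pm=\frac{v_1\mp iv_2}{\sqrt2},\qquad J=i(e\times v|v)=\|v_+\|^2-\|v_-\|^2,
\]
\[
I_h=\im(\beta_h|\ell_h),\qquad I_3=\im(\beta_3\bar\ell_3)=-\tau|\ell_3|^2/\lambda.
\]
By \eqref{moments},
\begin{equation}\label{mom2}
\int x_h\times v=\tfrac12\ell_h+\ell_3e,\qquad \int x_3e\times v=\tfrac12\ell_h,\qquad
|\ell_h|+\Big|\int x_3v\Big|\le C\|v_3\|.
\end{equation}

\smallskip\noindent
\emph{Step 1: the vertical velocity.}
For a real linear vector field $X$, integration by parts gives
\begin{align*}
\re(\zeta|X\times v)&=\int\Big(\sum_{i,j}\partial_jX_i\,\re(v_i\bar v_j)-\tfrac12|v|^2\dv X\Big)dx,\\
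2i\,\im(\partial_3v|X\times v)&=(\partial_3X\times v|v).
\end{align*}
Take imaginary parts in \eqref{vort} with $w=x_h\times v$ and $w=x_3e\times v$, and in \eqref{freq} with $\phi=v$. This yields
\begin{align}
-\tau\|v_3\|^2+I_h+2I_3&=O(\eps),\label{id1}\\
\tau\|v_3\|^2-\tfrac12\tau+J+I_h&=O(\eps),\label{id2}\\
\tau-2J+I_h+I_3&=O(\eps).\label{id3}
\end{align}
Add twice \eqref{id2} to \eqref{id3} and subtract three times \eqref{id1}. The term $I_h$, which has no sign, drops out, and we are left with $5\tau(\|v_3\|^2+|\ell_3|^2/\lambda)=O(\eps)$. Thus
\begin{equation}\label{v3}
|\tau|\,\|v_3\|^2\le C\eps.
\end{equation}
Next take the real part of \eqref{vort} with $w=x_3v_3e$. Since $\int x_3v_3=0$, we get from \eqref{v3} and \eqref{eps}
\[
\|v_3\|^2\le C\eps+C|\tau|k\|v_3\|\le C\eps+C(\eps k^2)^{1/2}\to0.
\]

\smallskip\noindent
\emph{Step 2: the frequency.}
Another integration by parts gives $\im(\zeta|x_3v)=J/2$. So the real part of \eqref{vort} with $w=x_3v$ reads $1-\tau J/2=o(1)$, by \eqref{mom2} and Step 1. Likewise, \eqref{id2} becomes $J-\tau/2=o(1)$. Hence $|\tau|\to2$ and $|J|\to1$.

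After complex conjugation we may assume $J\to1$. Then \eqref{v3} and \eqref{eps} show that
\begin{equation}\label{limit}
\|v_+\|\to1,\qquad\|v_-\|\to0,\qquad k\|v_3\|\to0.
\end{equation}

\smallskip\noindent
\emph{Step 3: incompressibility.}
The Fourier transform of $\dv v=0$ in $\R^3$ gives
\[
|\hat v_+|\le|\hat v_-|+\sqrt2\,|\xi_3|\,|\hat v_3|/|\xi_h|.
\]
Multiplying by $|\hat v_+|$ and integrating, we find
\[
\int_{|\xi_h|\ge1/r_1}|\hat v_+|^2\,d\xi\le\|v_-\|+\sqrt2\,r_1k\|v_3\|\to0.
\]
On each horizontal plane, $v_+$ is supported in a disc of radius $r_1$. By the Cauchy--Schwarz inequality, the integral over $|\xi_h|\le1/r_1$ is therefore at most $\|v_+\|^2/4$. This contradicts \eqref{limit}.
\end{proof}

We now return to the time variable. In terms of $v$ and $y=(\II-\lambda)\sa$, the linearization of \eqref{problem} at $(0,e)$ is
\begin{equation}\label{lin}
\begin{gathered}
\frac d{dt}[v|\phi]+(q\times x+2e\times v|\phi)+\nu(\nabla v|\nabla\phi)=0\qquad(\phi\in V),\\
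\dot y=(\II-\lambda)q,\qquad q:=\II^{-1}\big((y+\lambda\omega)\times e\big),\qquad (y|e)=0.
\end{gathered}
\end{equation}
Observe that $q_3=0$, $|q|\le C(\|v\|+|y|)$ and $|y|\le C(\|v\|+|q|)$.

\begin{proposition}\label{pr:lin}
Let $(v,y)$ solve \eqref{lin} on $\R_+$ in the sense of distributions, and put $\cN(t)=\int_t^\infty(\|v\|^2+|y|^2)$. Suppose that
\[
\nu\int_0^\infty\|\nabla v\|^2\le1,\qquad \cN(0)\le C_0/\nu.
\]
Then $\cN(C_1\nu^{-3/4})\le C_1\nu^{-3/4}$, where $C_1$ depends only on $C_0,\II,r_0,r_1,\kappa$.
\end{proposition}

\begin{proof}
Let $t,h>0$. Let $\eta$ be the continuous function which is $0$ before $t$, $1$ after $t+h$, and affine in between. Denote by $\hat v,\hat y,\hat q,\hat\omega$ the Fourier transforms in time of $\eta v,\eta y,\eta q,\eta\omega$. Denote by $f$ and $f_1$ those of $\dot\eta\,(v-\omega\times x)|_\Omega$ and $\dot\eta y$.

For almost every $\tau$, equation \eqref{freq} holds for $\hat v$ with $\beta=\hat q-i\tau\hat\omega$. Moreover, $\beta_3=-i\tau\ell_3(\hat v)/\lambda$ and $i\tau\hat y=(\II-\lambda)\hat q+f_1$. The last equation, the imaginary part of \eqref{freq} with $\phi=\hat v$, and \eqref{coercive} give
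\[
|\tau|\big(\|\hat v\|+|\hat y|\big)\le C\big(\|\hat v\|+|\hat y|+\|f\|+|f_1|\big).
\]
We use this for $|\tau|\ge\tau_0:=2C$. For $|\tau|\le\tau_0$ we use Theorem~\ref{th:freq} and $|\hat y|\le C(\|\hat v\|+|\beta|)$. In both cases,
\[
\|\hat v\|^2+|\hat y|^2\le C\nu^{1/4}\|\nabla\hat v\|^2+C\nu^{-3/4}\big(\|f\|^2+|f_1|^2\big).
\]
By Plancherel's theorem,
\[
\cN(t+h)\le C\nu^{-3/4}+C\nu^{-3/4}h^{-2}\cN(t).
\]
Choose $h$ to be a multiple of $\nu^{-3/8}$ for which the last term is at most $\cN(t)/2$. After $n\ge\log_2(1/\nu)$ steps we have $\cN\le C\nu^{-3/4}+C_0$. These steps take a time at most $C\nu^{-3/8}(1+\log(1/\nu))\le C\nu^{-3/4}$.
\end{proof}

\section{Long-time behavior}\label{se:long}

We first carry Proposition~\ref{pr:lin} over to weak solutions. The argument is by compactness and needs neither uniqueness nor eventual regularity. Recall that $\Gamma$ was defined in \eqref{Gamma}.

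\begin{theorem}\label{th:T}
For every bounded open cavity and all $\nu,M>0$,
\[
T(\nu,M)\le\frac{C}{\Gamma(\nu,M)}=C\max\Big\{\frac\nu{M^2},\ \frac1{\nu^{3/4}M^{1/4}}\Big\}.
\]
\end{theorem}

\begin{proof}
For $\nu/M\ge1/\lambda_3$ this follows from \eqref{T0} by scaling. Let $\nu/M\le1/\lambda_3$. We may treat the solutions with a given terminal moment $\lambda$ separately and scale to $M=\lambda$, so that $\nu\le1$.

Let $t_*=K\nu^{-3/4}$, and suppose that no threshold $\rho$ works for $t_*$. By \eqref{energy}, there are then weak solutions $(v_n,\sa_n)$ with terminal moment $\lambda$ and
\begin{equation}\label{bad}
\eps_n^2:=\sD_n(0)\to0,\qquad \sD_n(t)>\eps_n^2/2>0\quad\text{for almost all }t<t_*.
\end{equation}
Put $(\tilde v_n,\tilde y_n)=(v_n,y_n)/\eps_n$. By Proposition~\ref{pr:first}, these pairs are bounded in $L_\infty(\R_+;H\times\R^3)$ and satisfy the two bounds of Proposition~\ref{pr:lin}, with $C_0$ independent of $\nu$. Also,
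\[
\dot\sa_n/\eps_n=\II^{-1}\big(\tilde y_n\times\sa_n-\II\sa_n\times\II^{-1}\ell(\tilde v_n)\big)
\]
is bounded. Along a subsequence, $\sa_n$ and $b_n$ therefore converge locally uniformly to a constant unit vector $e$ with $\II e=\lambda e$.

The functions $\tilde y_n$ are uniformly Lipschitz continuous. By \eqref{weak}, so are the functions $[\tilde v_n|\phi]$, for each $\phi\in C^\infty_{c,\sigma}(\Omega)$. Since $V\subset H$ is compact, a subsequence of $(\tilde v_n,\tilde y_n)$ converges strongly in $L_{2,loc}([0,\infty);H\times\R^3)$.

After division by $\eps_n$, the right-hand side of \eqref{weak} is $O(\eps_n)$. So the limit solves \eqref{lin}, and it inherits the two bounds. By \eqref{D} and \eqref{bad}, it satisfies $\cN(t_*/2)\ge ct_*$. This contradicts Proposition~\ref{pr:lin} if $K$ exceeds a constant depending only on $\II,r_0,r_1,\kappa$.
\end{proof}

We come to the main result.

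\begin{theorem}\label{th:main}
Let $\Omega$ be any bounded open cavity. There is $c>0$, depending only on $\II,r_0,r_1,\kappa$, such that the following holds with
\[
\gamma=c\,\min\{M^2/\nu,\ \nu^{3/4}M^{1/4}\}
\]
for every $\nu>0$ and every weak solution $(v,\sa)$ with $M=|\II\sa_0|>0$.
\begin{enumerate}
\item[{\bf(a)}] There are an eigenvector $\bar\sa$ of $\II$ with $|\II\bar\sa|=M$ and a constant $K$, depending on the solution, such that
\[
\|v(t)\|+|\sa(t)-\bar\sa|+\Big(\int_t^\infty\|\nabla v\|^2\Big)^{1/2}\le Ke^{-\gamma t},\qquad t\ge0.
\]
\item[{\bf(b)}] If $\Omega$ is a domain of class $C^3$, then $\|v(t)\|_{H^2_q(\Omega)}=O(e^{-\gamma t})$ as $t\to\infty$, for every $q\in(1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We scale to $M=\lambda_3$. Constants denoted by $K$ may depend on the solution.

\smallskip\noindent
{\bf(a)} By Theorem~\ref{th:T}, a time $t_*=C/\Gamma$ has the property in Definition~\ref{def:T}. Take its threshold $\rho$ so small that Proposition~\ref{pr:first}(b) applies as well. Choose an admissible $s_0$ with $\sD(s_0)\le\rho$, and then admissible times $s_{n+1}\in[s_n+t_*,s_n+2t_*]$. Then $\sD(s_n)\le2^{-n}\rho$.

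Proposition~\ref{pr:first}(b), applied from $s_n$ on, and \eqref{diss} give
\[
\|v(t)\|^2+|y(t)|^2+\int_t^\infty\|\nabla v\|^2\le Ke^{-2\gamma t},\qquad\gamma=\frac{\log2}{4t_*}.
\]
By \eqref{gdot}, also $|g|+|\dot g|+|\dot\sa|\le Ke^{-\gamma t}$. So $\sa$ converges at this rate, and its limit satisfies $(\II-\lambda)\bar\sa=0$.

\smallskip\noindent
{\bf(b)} We use two results of \cite{MPS}. By \cite[Theorem 6.2]{MPS}, the solution is strong from some time on, and $v$ is then bounded and continuous in $H^{2\alpha}_r$ for all $\alpha<1$ and $1<r<3$. By Sobolev embedding, the same holds in $H^1_q$ for all $q<\infty$.

Let $\PP$ be the Helmholtz projection and $\mathcal Bv=v-\PP(\omega\times x)$. By \cite[Propositions 3.1 and 3.3]{MPS}, $\mathcal B$ is invertible on $L_{q,\sigma}(\Omega)$ for $1<q<\infty$. Moreover, $A_1=-\nu\mathcal B^{-1}\PP\Delta$, defined on the solenoidal fields in $H^2_q$ with zero trace, is invertible and has a bounded $\mathcal H^\infty$-calculus of angle less than $\pi/2$.

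We may assume $q>3$. For large $t$, the function $u=e^{\gamma t}v$ is a mild solution in $L_{q,\sigma}(\Omega)$ of
\[
\dot u+A_1u=F:=\gamma u-\mathcal B^{-1}\PP\big(v\cdot\nabla u+2b\times u+e^{\gamma t}\dot\sa\times x\big).
\]
Fix $\alpha\in(1/2,1)$. The domain of $A_1^\alpha$ embeds compactly in $H^1_q$, and $u$ is bounded in $L_2$ by (a). Hence, for every $\eps>0$,
\[
\|F\|_{L_q}\le K(\|u\|_{H^1_q}+1)\le\eps\|A_1^\alpha u\|_{L_q}+K_\eps.
\]
The norm of $A_1^\alpha e^{-tA_1}$ is integrable over $\R_+$. By variation of constants, $A_1^\alpha u$ is first locally bounded and then, taking $\eps$ small, bounded for large $t$.

Thus $F$ is bounded, and $u$ is uniformly H\"older continuous with values in $H^1_q$. As $\dot\sa=g-\II^{-1}(\II\sa\times\omega)$ and $e^{\gamma t}g$ is Lipschitz continuous, $F$ is uniformly H\"older continuous with values in $L_q$. The H\"older estimate for analytic semigroups \cite[Theorem 4.3.1]{Lu}, applied on intervals of fixed length, shows that $A_1u$ is bounded in $L_q$ for large $t$.
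\end{proof}

\section{Optimality}\label{se:opt}

In this section we construct slowly decaying motions. We normalize $M=\lambda_3$ in all proofs, and $e$ is a unit vector with $\II e=\lambda_3e$. If $\sE(0)$ is close enough to its minimum $\lambda_3/2$, the terminal moment is $\lambda_3$, and $P\ge c|y|^2$ in \eqref{D}.

\subsection{Lower bounds for every cavity}

\begin{lemma}\label{le:quasi}
Let $\tau\in[1,2]$, and let $\phi\in C^1_c(\Omega;\C^3)$ be solenoidal, with $\ell(\phi)=0$ and $\|\re\phi\|=1$. Suppose that, for some $0<\mu\le c$ and all $w\in V$,
\[
|(i\tau\phi+2e\times\phi|w)|+\nu|(\nabla\phi|\nabla w)|\le\mu\sqrt\nu\,\|\nabla w\|+\mu^2\|w\|.
\]
Then $T(\nu,\lambda_3)\ge c\mu^{-2}$.
\end{lemma}

\begin{proof}
Take a weak solution with $v_0=\eps\re\phi$ and $\sa_0=e$, where $\eps>0$ is small. Then $\sD(0)=\eps^2/2$ and $\|v\|+|\dot\sa|\le C\eps$. So $b-e=O(\eps)$ on bounded time intervals.

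Test \eqref{weak} with $\phi^t=\re(e^{i\tau t}\phi)$. Since $\ell(\phi^t)=0$, the hypothesis and \eqref{diss} give, for fixed $t$,
\[
\big|[v(t)|\phi^t]-\eps\big|\le C\eps\big(\mu\sqrt t+\mu^2t\big)+O(\eps^2).
\]
Choose $t\in[c_1\mu^{-2},2c_1\mu^{-2}]$ to be a multiple of $2\pi/\tau$, with $c_1$ small. Then $[\phi^t|\phi^t]=1$, and $[v(t)|\phi^t]\ge3\eps/4$ for all small $\eps$. Therefore $\sD(t)\ge\frac12[v(t)|v(t)]\ge\frac9{16}\sD(0)$.
\end{proof}

Use cylindrical coordinates about an axis parallel to $e$. To a real function $\psi(r,z)$ we associate the solenoidal field
\[
\Phi[\psi]:=\frac1r\Big(-\psi_z\,e_r-\frac{2i}\tau\psi_z\,e_\varphi+\psi_r\,e\Big).
\]
A direct computation gives
\begin{equation}\label{Phi}
i\tau\Phi[\psi]+2e\times\Phi[\psi]=\frac{i\tau}r\Big(\big(4\tau^{-2}-1\big)\psi_z\,e_r+\psi_r\,e\Big).
\end{equation}
If $\psi$ has compact support, then $\ell(\Phi[\psi])=0$, by axial symmetry and $\int\psi_z\,dz=0$. By \eqref{moments}, the position of the origin plays no role here.

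\begin{theorem}\label{th:lower}
Let $\Omega$ be any bounded open cavity.
\begin{enumerate}
\item[{\bf(a)}] If $\lambda_1<\lambda_3$, then $T(\nu,M)\ge c\nu/M^2$. If in addition $\nu\ge CM$, there are weak solutions with $|\sa(t)-\bar\sa|\ge K^{-1}e^{-CM^2t/\nu}$ for some $K$ and all $t\ge0$.
\item[{\bf(b)}] If $\nu\le cM$, then $T(\nu,M)\ge c\,(\nu M)^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(a)} Take $v_0=0$, and $\sa_0$ such that $\sD(0)=P(0)$ is positive and arbitrarily small. We have $\dot P=(y\times\sa|\omega)$, so $|\dot P|\le C\sqrt P\,\|v\|$. By \eqref{diss}, for admissible $s\le t$,
\[
\big|\sqrt{P(t)}-\sqrt{P(s)}\big|\le C\sqrt{(t-s)\sD(s)/\nu}.
\]
Hence there is $t_1=c\nu$ such that $\sD(s)\le2P(s)$ implies $P\ge\frac34P(s)$ on $[s,s+2t_1]$. Taking $s=0$, we get $T\ge t_1$.

If $\nu$ is large, \eqref{diss} also provides an admissible $s'\in[s+t_1,s+2t_1]$ with
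\[
\|v(s')\|^2\le C\sD(s)/(\nu t_1)\le P(s').
\]
Thus $\sD(s')\le2P(s')$, and the argument can be repeated. It gives $P(t)\ge(3/4)^{1+t/t_1}P(0)$. Finally, $|\sa-\bar\sa|\ge c\sqrt P$.

\smallskip\noindent
{\bf(b)} Let the axis pass through $x_0$. Fix a smooth function $F(r,z)\not\equiv0$ supported in $B(x_0,r_0)$, away from the axis. Put $\theta=\nu^{1/4}$, $\tau=2$ and $\psi=\theta F\cos(z/\theta)$. Then $\|\re\Phi[\psi]\|\ge c$ and $\|\nabla\Phi[\psi]\|\le C/\theta$. The right-hand side of \eqref{Phi} equals
\[
2i\,\nabla\big(\theta^2r^{-1}F_r\sin(z/\theta)\big)+O(\theta^2).
\]
After normalization, Lemma~\ref{le:quasi} applies with $\mu=C\theta$.
\end{proof}

\subsection{Corrugated cylinders}
The proof of Theorem~\ref{th:freq} shows what a slow motion must look like: its frequency is close to $2$, and its vertical velocity is small. A wave of this kind slips very little along a nearly vertical wall. We keep it away from the ends of the cavity by Bragg reflection on a corrugation of half its wavelength.

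Let $e=e_3$, and assume that $\II$ is so large that the inequality in \eqref{structure} holds with $\kappa=1/2$ for the cylinder $Z=\{r<5,\ |z|<2\}$. All cavities below lie between $\{r<3,\ |z|<1\}$ and $Z$, so they share the parameters $r_0,r_1,\kappa$.

\begin{theorem}\label{th:cyl}
\begin{enumerate}
\item[{\bf(a)}] Whenever $\nu\le cM$, there is a solid of revolution $\Omega$ of class $C^\infty$ for which $T(\nu,M)\ge c\,\nu^{-3/4}M^{-1/4}$.
\item[{\bf(b)}] Let $\alpha\in(0,1)$, and let $\Lambda(\nu)\to\infty$ as $\nu\to0$, however slowly. There is a single cavity $\Omega=\{|z|<1,\ r<R(z)\}$, with $R\in C^\alpha$, for which
\[
\limsup_{\nu\to0}\ \Lambda(\nu)\,\nu^{3/4}\,T(\nu,\lambda_3)=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $L,\sigma\in(0,1/2]$ and an integer $N\ge2+4/\sigma$. In Steps 1--3, constants may depend on $L,\sigma,N$. For small $\theta>0$, put
\[
\nu=\theta^8,\qquad\delta=\theta^4,\qquad\tau=\frac2{\sqrt{1+\theta^2}},\qquad\eta=\frac\theta L.
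\]
We use the variables $s=z/\theta$ and $Y=\eta s=z/L$, and write $W=W(Y)=1-Y^2$.

\smallskip\noindent
\emph{Step 1: an inviscid wave and its wall.}
With functions $P_l\in C^\infty(\R)$ to be chosen, let
\begin{gather*}
h(s)=W_+(\eta s)^N\cos s+\sum_{l=1}^3\eta^l\,W_+(\eta s)^{N-l}P_l(\eta s)\sin3s,\\
\Psi(r,s)=r^2\int_{-1}^1h(s+ru)\sqrt{1-u^2}\,du,\qquad\psi(r,z)=\theta\,\Psi(r,z/\theta),
\end{gather*}
where $W_+=\max\{W,0\}$. Then $h\in C_c^6(\R)$.

For $h=e^{ins}$, the formula for $\Psi$ gives $\frac\pi n\,rJ_1(nr)e^{ins}$, where $J_1$ is the Bessel function. By superposition, $\Psi_{rr}-\Psi_r/r=\Psi_{ss}$. Since $4\tau^{-2}-1=\theta^2$, this says that the field \eqref{Phi} is curl-free in $\R^3$. It is therefore orthogonal to $V$. For $r\le5$, the function $\psi$ vanishes if $|z|\ge L+5\theta$, and
\begin{equation}\label{bulk}
|\nabla^2\psi|+|\nabla\Phi[\psi]|\le C/\theta.
\end{equation}

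Let $W\ge\eta^\sigma$ and $r\le5$, and put $\eps=\eta/W$, which is small. Then $W(Y+\eta ru)=Wm$, where $m=1-2\eps Yru-\eps^2Wr^2u^2>0$. Hence $\Psi=W^NG(\eps,Y,r,s)$, with
\[
G=r^2\int_{-1}^1\Big(m^N\cos(s+ru)+\sum_{l=1}^3\eps^lm^{N-l}P_l(Y+\eps Wru)\sin3(s+ru)\Big)\sqrt{1-u^2}\,du.
\]
As a function of four independent variables, $G$ is smooth on $\R^4$ and changes sign under $s\mapsto s+\pi$. At $\eps=0$ it equals $\pi rJ_1(r)\cos s$.

Let $j\approx3.83$ be the first positive zero of $J_1$. Then $J_1'(j)\ne0$. Also $J_1(3j)\neq0$, since $3j\approx11.5$ lies between the consecutive zeros $10.17\ldots$ and $13.32\ldots$. We look for
\[
S=j+\sum_{l=1}^3\eps^lS_l(Y,s),
\]
with $S_l$ smooth and $\pi$-periodic in $s$, such that
\begin{equation}\label{wall}
G(\eps,Y,S,s)=O(\eps^4)\qquad\text{uniformly for }|Y|\le1.
\end{equation}
The coefficient of $\eps^l$ on the left-hand side is
\[
\pi jJ_1'(j)\,S_l\cos s+\tfrac\pi3jJ_1(3j)\,P_l(Y)\sin3s+\rho_l(Y,s).
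\]
Here $\rho_l$ is smooth, changes sign under $s\mapsto s+\pi$, and involves only $P_i,S_i$ with $i<l$. Choose $P_l$ so that the sum of the last two terms vanishes at $s=\pi/2$. This sum then vanishes at all zeros of $\cos s$, and division by $\cos s$ determines $S_l$. This proves \eqref{wall}.

Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The wall is given by the smooth function
\[
R(z)=j+\chi_0(W/\eta^\sigma)\,(S-j),
\]
which equals $j$ for $|z|\ge L$. With $\varpi=\max\{W,\eta^\sigma\}$, we have
\begin{equation}\label{R}
|R-j|\le C\theta/\varpi,\qquad|R'|\le C/\varpi,\qquad|R''|\le C/(\theta\varpi).
\end{equation}
Let $\Omega\subset Z$ be any cavity which coincides with $\{r<R(z)\}$ in the slab $|z|<2L$.

\smallskip\noindent
\emph{Step 2: the slip along the wall.}
In the layer $\Sigma=\{R(z)-2\delta<r<R(z),\ |z|<2L\}$ we claim that
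\begin{equation}\label{slip}
|\psi|\le C\theta\delta\varpi^2,\qquad|\nabla\psi|\le C\theta\varpi^2.
\end{equation}
Where $W\ge2\eta^\sigma$, we have $R=S$. Then \eqref{wall} gives
\[
|\Psi|\le CW^N(\eps^4+\delta)\le C\delta W^{N-4},
\]
and clearly $|\Psi_r|\le CW^N$. The derivatives of $\eps$, $Y$ and $\log W$ with respect to $s$ are $O(\eps)$, and $|r-j|\le C\eps$ in $\Sigma$. Therefore
\[
\Psi_s=W^N\big(-\pi rJ_1(r)\sin s+O(\eps)\big)=O(\theta W^{N-1}).
\]
Where $W\le2\eta^\sigma$, the definition of $h$ gives $|\Psi|+|\Psi_r|+|\Psi_s|\le C\eta^{\sigma N}\le C\delta\varpi^2$. Since $\psi=\theta\Psi$ and $\psi_z=\Psi_s$, the claim follows.

\smallskip\noindent
\emph{Step 3: the no-slip condition.}
Let $\chi=\chi_0((R(z)-r)/\delta)$ and $\phi=\Phi[\chi\psi]$. This is a solenoidal field in $C_c^1(\Omega)$ with $\ell(\phi)=0$. For $|z|\le L/2$ and $1\le r\le2$, its radial component is $\pi W^NJ_1(r)\sin s+O(\theta)$. So $\|\re\phi\|\ge c$.

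By \eqref{R}, we have $|\nabla\chi|\le C/(\delta\varpi)$ and $|\nabla^2\chi|\le C/(\delta\varpi)^2$. In $\Omega$, the function $\tilde\psi=(1-\chi)\psi$ vanishes outside $\Sigma$. By \eqref{bulk} and \eqref{slip},
\[
|\nabla\tilde\psi|\le C\theta,\qquad|\nabla^2\tilde\psi|\le C\theta/\delta.
\]
As $\phi=\Phi[\psi]-\Phi[\tilde\psi]$ and $|\Sigma|\le C\delta$, this gives $\|\nabla\phi\|^2\le C(\theta^{-2}+\theta^2/\delta)\le C\theta^{-2}$.

For $w\in V$, Poincar\'e's inequality along radial lines yields $\|w\|_\Sigma\le C\delta\|\nabla w\|$. Since \eqref{Phi} for $\psi$ is orthogonal to $w$, we conclude that
\begin{align*}
|(i\tau\phi+2e\times\phi|w)|+\nu|(\nabla\phi|\nabla w)|
&\le C\big(\theta\delta^{3/2}+\nu/\theta\big)\|\nabla w\|\\
&\le C\theta^3\sqrt\nu\,\|\nabla w\|.
\end{align*}
Lemma~\ref{le:quasi} applies with $\mu=C\theta^3$. Hence, for all small $\theta$,
\begin{equation}\label{slow}
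T(\nu,\lambda_3)\ge c_L\,\theta^{-6}=c_L\,\nu^{-3/4}.
\end{equation}
The constant $c_L$ does not depend on the shape of $\Omega$ outside the slab.

\smallskip\noindent
\emph{Step 4: conclusion.}
For (a), take $L=\sigma=1/2$ and close the cavity with two fixed smooth caps.

For (b), let $\sigma=(1-\alpha)/2$. By \eqref{R} and interpolation, $\|R-j\|_{C^\alpha}\le C\theta^{1-\sigma-\alpha}=C\theta^\sigma$. Choose disjoint intervals $|z-z_n|<2L_n$ in $(-1,1)$. On the $n$th interval, place the profile with parameters $L_n$ and $\theta_n$, and let $R=j$ elsewhere. Take $\theta_n\to0$ so fast that the $n$th corrugation has $C^\alpha$-norm at most $2^{-n-1}$, that \eqref{slow} holds at $\nu=\theta_n^8$, and that $c_{L_n}\Lambda(\theta_n^8)\ge n$. The resulting cavity has the required properties.
\end{proof}

\begin{remarks}\label{rem:final}
{\bf(a)} If $\lambda_1<\lambda_3$ and $\nu/M$ is large, Theorem~\ref{th:lower}(a) shows that the rate in Theorem~\ref{th:main} is optimal, up to a constant factor, for every cavity. If $\nu/M$ is small, Theorem~\ref{th:cyl} shows that the half-life bound of Theorem~\ref{th:T} is optimal. We have not shown that an individual solution decays as slowly as $e^{-C\nu^{3/4}M^{1/4}t}$ for all time.

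\smallskip\noindent
{\bf(b)} For a fixed cavity and fixed $M$, we have $c\nu^{-1/2}\le T\le C\nu^{-3/4}$ as $\nu\to0$. The exact order for a given smooth cavity is not determined here. Nor do we estimate the threshold $\rho$ in Theorem~\ref{th:T}, or decide which principal axis a given solution selects.
\end{remarks}

\end{document}
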